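\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Patrascu}{P\v{a}tra\c{s}cu}
\newcommand{\MB}{\textsc{MedianBit}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\cl}[1]{\mathsf{#1}}

\title{Finding the Median with Bounded Space:\\
A Tight Oblivious Tradeoff and a Read-$k$ Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a deterministic oblivious algorithm with space $S$ needs time
$\Omega(n\log_S n)$ to find the median of $n$ integers from $\{1,\ldots,2n\}$,
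or just its low order bit. This improves the $\Omega(n\log\log_S n)$ bound of
Beame, Liew and \Patrascu\ and is optimal for $S\ge\log^{1+\Omega(1)}n$.
We also give a lower bound that allows the order of access to depend on the
input: syntactic read-$k$ branching programs for the same bit, even randomized
ones, need space $2^{-O(k)}\log^2 n$. Consequently $\Theta(\log\log n)$ reads per
input are necessary and sufficient for randomized programs of polynomial size.
This proves the analog of $\cl{P}\ne\cl{NP}\cap\cl{coNP}$ for read-$k$ programs
for $k$ up to $\Omega(\log\log n)$; Beame, Liew and \Patrascu\ left even the case
$k=2$ open.
\end{abstract}

\section{Introduction}

The median of $n$ numbers can be found in linear time~\cite{bfprt}, provided
that the algorithm may rearrange them. When the input is read-only and there are
only $S$ bits of working memory, the known algorithms return to each number
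repeatedly, and one asks how the time $T$ must grow as $S$ shrinks.

Munro and Paterson~\cite{mp} began the study of this question with
comparison-based algorithms that make passes over the input. With $s$ registers,
and $s$ not too small, $\Theta(\log_s n)$ passes are necessary and sufficient.
The running times were later improved in~\cite{fred,ejks}. Guha and
McGregor~\cite{gm} proved a multipass lower bound without the restriction to
comparisons. Randomly ordered inputs are much easier: the number of passes drops
to doubly logarithmic~\cite{mr,gm}, and no further~\cite{cjp,ccm}.
Chan~\cite{chan} obtained time $O(n\log\log_s n)$ on every input by randomization,
and proved that randomized comparison-based algorithms need time
$\Omega(n\log\log_S n)$ however they access the input.

Beame, Liew and \Patrascu~\cite{blp} considered algorithms that are limited neither
to comparisons nor to passes. They proved $T=\Omega(n\log\log_S n)$ for
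deterministic \emph{oblivious} algorithms, whose sequence of accesses is arbitrary
but fixed in advance. Their bound holds for \MB, the low order bit of the median of
$n$ integers from $\{1,\ldots,2n\}$. To our knowledge it has not been improved.

\vskip 1ex
\noindent{\it Oblivious versus adaptive access\ }
Much less is known when the next access may depend on the values seen.
An exponential size lower bound for read-once branching programs follows from the
symmetry of the median~\cite{blp}. For two or more reads, \cite{blp} identified an
obstacle. The standard lower bound methods, such as those of~\cite{brs,okol},
apply to nondeterministic programs too, whereas a nondeterministic program can
guess the median and check it in one pass with $O(\log n)$ bits. The analog of
$\cl{P}\ne\cl{NP}\cap\cl{coNP}$, known for read-once programs~\cite{jrsw}, was
left open in~\cite{blp} for read-twice programs.

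\vskip 1ex
\noindent{\it Our results\ }
We first prove that deterministic oblivious programs for \MB\ require
\[ T=\Omega(n\log_S n) \]
(Theorem~\ref{thm:obl}). For time $kn$, the space lower bound rises from
$\tilde\Omega(n^{1/2^{4k+2}})$ in~\cite{blp} to $\Omega(n^{1/(4k+1)})$. A counting
algorithm matches the new tradeoff for $\log^{1+\Omega(1)}n\le S\le n$. The
earlier bound was described as nearly optimal by comparison with Chan's
algorithm, but that algorithm is randomized. We show that
$\Omega(n\log\log_S n)$ does hold for randomized oblivious programs
(Theorem~\ref{thm:rand}).

We then remove obliviousness. Every syntactic read-$k$ branching program for \MB,
deterministic or randomized, requires
\[ S\ge 2^{-O(k)}\log^2 n \]
(Theorem~\ref{thm:readk}). So $k=\Omega(\log\log n)$ whenever
$S\le\log^{2-\Omega(1)}n$, and this is tight for randomized programs. It is
conjectured in~\cite{blp} that $T=\Omega(n\log\log_S n)$ for all branching
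programs. We prove the read-$k$ form of this conjecture in the stated range of
$S$. We do not prove the conjecture itself.

\vskip 1ex
\noindent{\it Methods\ }
Theorem~\ref{thm:obl} is a short combination of known ideas. The hard instances
of~\cite{blp} are split between two players at random, although the reduction from
oblivious programs lets us choose the split. We use instead the embedding of
pointer jumping into the median from the streaming literature~\cite{gm,ccm},
together with the halving argument of Alon and Maass~\cite{am}.

Theorem~\ref{thm:readk} needs a new argument, since no division of the positions
between two players can be fixed in advance. We let the division evolve with the
computation and track the probability that a player can \emph{guess} the median.
The key lemma says that if Alice cannot guess it, then Bob cannot either, even
after adaptively inspecting most of Alice's input. Its proof runs several copies
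of Bob on one input of Alice. Answering many queries together in order to exhaust
a short advice string is a familiar device from work on help bits and succinct
data structures~\cite{nrs,gami}. The decomposition of read-$k$ programs into
rectangles goes back to~\cite{brs,okol}.

\section{Preliminaries}

Logarithms are base 2, $[n]=\{1,\ldots,n\}$, and $n$ is sufficiently large. For an
input $z\in[2n]^n$, the median $M=M(z)$ is its $\lceil n/2\rceil$-th smallest
entry, and $\MB(z)=M(z)\bmod 2$. The \emph{density} of a subset of a finite set is
the fraction of that set it contains.

As in~\cite{blp}, a \emph{branching program} is a directed acyclic multigraph with
a source, in which each non-sink node queries a position $i\in[n]$ and has one
outgoing edge for each possible value of $z_i$. Sinks are labeled by outputs. The
program has \emph{time} $T$ if its longest path has length $T$, and \emph{space}
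$S$ if it has at most $2^S$ nodes. We always take $S\ge\log n$. It is
\emph{oblivious} if all source-to-sink paths query the same sequence of positions,
and \emph{read-$k$} if no path, whether or not some input follows it, queries a
position more than $k$ times. Here $k$ is a positive integer.

A \emph{randomized} program of a given type is a distribution over deterministic
programs of that type, with error probability at most $1/3$ on each input. By
averaging, for any input distribution some program in its support has error at
most $1/3$.

In a communication protocol the players send messages alternately, and the
output is a function of the transcript.

\section{Round Elimination and the Median}

Fix $S$ and an odd integer $K$ with $5S+5\le K\le 5S+7$. Pointer jumping on a
$K$-ary tree of depth $d$ is the following function
$F_d:\calU_d\times\calV_d\to\{0,1\}$. The set $\calU_0$ is a singleton,
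$\calV_0=\{0,1\}$, and $F_0(u,v)=v$. For $d\ge1$,
\[
\calU_d=\calV_{d-1}^K,\qquad \calV_d=[K]\times\calU_{d-1}^K,\qquad
F_d\big((v_1,\ldots,v_K),(j,u_1,\ldots,u_K)\big)=F_{d-1}(u_j,v_j).
\]
The next lemma is a counting form of round elimination~\cite{mnsw}.

\begin{lemma}\label{lem:elim}
Let $U\subseteq\calU_d$ have density at least $1/2$ and $V\subseteq\calV_d$ have
density at least $3/4$. No deterministic protocol computes $F_d$ on $U\times V$
with $d$ messages, each taking at most $2^S$ values, if the player with the input
from $U$ speaks first.
\end{lemma}

\begin{proof}
For $d=0$ we have $V=\{0,1\}$, so $F_0$ is not constant on $U\times V$.

Let $d\ge1$ and fix the most frequent first message. It is sent on a set $U'$ of
density at least $2^{-S-1}$. A set is contained in the product of its projections,
so at most $(S+1)/\log(4/3)<K/2$ of the $K$ projections of $U'$ have density below
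$3/4$. On the other side, for at least $K/2$ values of $j$ the section
$\{(u_1,\ldots,u_K):(j,u_1,\ldots,u_K)\in V\}$ has density at least $1/2$, and hence
so does its $j$-th projection.

Choose $j$ for which the $j$-th projection $V^*\subseteq\calV_{d-1}$ of $U'$ has
density at least $3/4$ and the $j$-th projection $U^*\subseteq\calU_{d-1}$ of the
$j$-th section has density at least $1/2$. Given inputs from $V^*$ and $U^*$, the
players can separately extend them to members of $U'$ and of that section. The
remaining $d-1$ messages then compute $F_{d-1}$ on $U^*\times V^*$, and the player
with the input from $U^*$ speaks first. This is impossible by induction.
\end{proof}

\begin{lemma}\label{lem:embed}
Let $N_d=(2K-1)^d$. The players can separately convert their inputs for $F_d$ into
lists of fixed lengths that together consist of $N_d$ distinct numbers from
$[2N_d]$, whose median is congruent to the value of $F_d$ modulo 2.
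\end{lemma}

\begin{proof}
For $d=0$ the holder of $v$ produces the number $2-v$. For $d\ge1$ write
$N=N_{d-1}$. For each $i\in[K]$ the players convert $(u_i,v_i)$ and add the even
number $(K-1)N+2(i-1)N$ to the results. These $K$ instances occupy consecutive
disjoint ranges and leave $(K-1)N$ values free at each end of $[2N_d]$. The holder
of $j$ adds the $(K-j)N$ smallest and the $(j-1)N$ largest values of $[2N_d]$.
Exactly $(K-1)N$ numbers now lie on each side of the $j$-th instance, so its median
is the median of all $N_d$ numbers.
\end{proof}

\section{The Tradeoff for Oblivious Branching Programs}

\subsubsection*{Cutting a Computation into Stages}

We use the following version of the halving argument of~\cite{am}, both here and
for read-$k$ programs. Let $I_0,J_0\subseteq[n]$ be disjoint sets whose common size
is the power of two in $(n/8,n/4]$, and let $r$ be an integer with $2^{r+3}\le n$.
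Given a sequence of queries, define stages $t=1,\ldots,r$ as follows.

Stage $t$ starts where the previous stage stopped. It stops as soon as it has
queried half of the elements of $I_{t-1}$, or it has queried half of the elements
of $J_{t-1}$, or the sequence is exhausted. If it has queried half of $J_{t-1}$,
Bob \emph{owns} the stage; otherwise Alice does. If the stage queried half of
$I_{t-1}$, let $I_t$ be that half. Otherwise let $I_t$ consist of the
$|I_{t-1}|/2$ smallest elements of $I_{t-1}$ that it did not query. Define $J_t$
from $J_{t-1}$ in the same way.

\begin{lemma}\label{lem:stages}
Put $p=2^{-r-3}$. Then $|I_r|=|J_r|\ge pn$, and the following hold.
\begin{enumerate}
\item[(a)] Stage $t$ leaves at least $pn$ elements of each of $I_{t-1}$ and
$J_{t-1}$ unqueried.
\item[(b)] If Alice owns stage $t$ then it queries nothing in $J_t$. If Bob owns it
then it queries nothing in $I_t$.
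\item[(c)] If each element of $I_0\cup J_0$ is queried at most $\kappa$ times and
$r=2\kappa+1$, then the $r$ stages exhaust the sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets halve at every stage, and a stage queries at most half of each, which
gives the sizes and (a). As the sets are disjoint, a stage cannot reach half of
both, which gives (b). A stage that queries half of $I_{t-1}$ queries all of $I_r$,
so there are at most $\kappa$ such stages. The same holds for $J_{t-1}$. Some stage
therefore stops because the sequence is exhausted.
\end{proof}

In an oblivious program of time at most $kn$, at least $n/2$ positions are queried
at most $2k$ times. Choose $I_0,J_0$ among them and take $r=4k+1$. The whole
program is then cut into $r$ stages, independent of the input, such that Alice's
stages avoid $J_r$ and Bob's stages avoid $I_r$.

\subsubsection*{The Lower Bound}

\begin{theorem}\label{thm:obl}
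If a deterministic oblivious branching program with time $T\le kn$ and space $S$
computes \MB\ on all lists of $n$ distinct integers from $[2n]$, then
\[ n<8\,(20S+26)^{4k+1}. \]
In particular, $T=\Omega(n\log_S n)$.
\end{theorem}

\begin{proof}
Let $r=4k+1$ and suppose that $n\ge8(20S+26)^r$. Cut the program into stages as
above. We have $N_r\le(10S+13)^r\le n/2^{r+3}$, so each of $I_r$ and $J_r$ has room
for $N_r$ numbers.

We obtain a protocol for $F_r$ in which the owner of stage 1 holds the input from
$\calU_r$. The players apply Lemma~\ref{lem:embed}. With
$e=\lceil n/2\rceil-(N_r+1)/2$, they add the even member of $\{e,e+1\}$ to all
their numbers. Alice places hers in fixed positions of $I_r$, and Bob places his in
fixed positions of $J_r$. The other $n-N_r$ positions receive the $e$ smallest and
the $n-N_r-e$ largest values of $[2n]$. The resulting list has distinct entries,
and its median has parity $F_r$.

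The owner of a stage knows every value that it queries, so the owner can simulate
the stage and send the node reached. After merging consecutive stages with the
same owner there are at most $r$ alternating messages, and the last one names a
sink. Padding with constant messages, we contradict Lemma~\ref{lem:elim}.

Finally, every position must be queried, so $T\ge n$. Taking $k=\lceil T/n\rceil$
gives $9T/n\ge4k+1>\log(n/8)/\log(20S+26)$.
\end{proof}

The following upper bounds are variants of known algorithms (see~\cite{ejks} for
the first and~\cite{mr,gm} for the second). The appendix proves them in the form
we need.

\begin{proposition}\label{prop:upper}
The median of $n$ integers from $[2n]$ can be computed
\begin{enumerate}
\item[(a)] by a deterministic oblivious program with space $S$ and time
$O(n\log_S n)$, whenever $\log^{1+\delta}n\le S\le n$ for a constant $\delta>0$;
\item[(b)] by a randomized program with space $O(\log n)$ that is both oblivious
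and read-$O(\log\log n)$.
\end{enumerate}
\end{proposition}

Part (a) shows that Theorem~\ref{thm:obl} is tight. Part (b) shows that it fails
for randomized programs.

\section{Guessing the Median of a Random Input}

\subsubsection*{The Hard Distribution}

Let $R=\lfloor n/\log^2n\rfloor$, $m=n/R$ and $\eps=1/100$. From now on the input
is uniform in $[R]^n$. It is \emph{regular} if each value in $[R]$ occurs between
$(1-\eps)m$ and $(1+\eps)m$ times. By the Chernoff bound, an input is irregular with
probability at most $n^{-2}$. For a regular input,
\begin{equation}\label{eq:regular}
R/3\le M\le 2R/3
\qquad\text{and}\qquad
0\le\#\{i:z_i\le M\}-\lceil n/2\rceil\le 2m-1 .
\end{equation}

A \emph{rectangle} $P$ is specified by disjoint sets $A,B\subseteq[n]$, fixed values
for the positions outside $A\cup B$, and nonempty sets $X\subseteq[R]^A$ and
$Y\subseteq[R]^B$. Its members are the inputs $(x,y)$ with $x\in X$ and $y\in Y$,
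where we omit the fixed values from the notation. Alice holds $x$ and Bob holds
$y$. Given parameters $p\in(0,1)$ and $D\ge\log n$, we call $P$ \emph{good} if
\begin{itemize}
\item $|A|,|B|\ge pn$,
\item $X$ and $Y$ have density at least $2^{-D}$, and
\item at most a $1/n$ fraction of the members of $P$ are irregular.
\end{itemize}

For $x\in[R]^A$ put $g_x=\max_j\Pr_{y\in Y}[M(x,y)=j]$. Then
$g_A(P)=\E_{x\in X}\,g_x$ is Alice's best probability of guessing the median of a
uniform member of $P$. Define $g_B(P)$ likewise for Bob, and let
\[ g(P)=\min\{g_A(P),g_B(P)\}. \]
All these quantities are at least $1/R\ge1/n$.

\subsubsection*{From One Player to the Other}

A \emph{probing strategy} for Bob assigns to each $y\in Y$ a decision tree
$\calT_y$ on $[R]^A$ whose leaves are labeled by guesses in $[R]$. On every
$x\in[R]^A$ the tree must leave at least $pn$ positions of $A$ unqueried. Probing
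strategies for Alice are defined symmetrically.

\begin{lemma}\label{lem:transfer}
Let $P$ be good, let $L\ge3$ be an integer, and put
\[ q=p^L,\qquad \Lambda=6Lm\,2^{D/L}/q . \]
Every probing strategy for Bob guesses the median of a uniform member of $P$ with
probability at most $\Lambda\,g_A(P)^{1/6}$. For strategies that make no queries,
the same holds with $q=p$. Both statements also hold with the players exchanged.
\end{lemma}

The idea is that if Alice cannot guess the median, then $L$ independent inputs for
Bob lead to medians that are far apart. If all $L$ copies of Bob guess correctly,
they have estimated $L$ different ranks among the entries that none of them
queried. This is too unlikely to be explained by the factor $2^D$.

\begin{proof}
Write $g_A=g_A(P)$. Say that $(x,y)$ is a \emph{success} if it is regular and
$\calT_y(x)=M(x,y)$. Let $\gamma$ be the probability of success in $P$; we may
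assume $\gamma>0$. We prove that
\begin{equation}\label{eq:gamma}
\gamma^6\le2^{13}L^2m^3\,2^{6D/L}q^{-3}g_A .
\end{equation}
The lemma follows, since the guess is correct with probability at most
$\gamma+1/n\le\gamma+g_A^{1/6}$ and $2^{13/6}<5$.

Let $\ell=\lfloor q\gamma^2/(32L^2g_A)\rfloor$. If $\ell=0$ then \eqref{eq:gamma} is
immediate, so assume $\ell\ge1$. Given $x$ and $y_1,\ldots,y_L$, let $Z$ be the set
of positions in $A$ that none of $\calT_{y_1},\ldots,\calT_{y_L}$ queries on $x$.
Let $\calE$ be the event that all $(x,y_i)$ are successes, that $|Z|\ge qn/2$, and
that any two of the $L$ guesses differ by at least $\ell$. We estimate $\Pr[\calE]$
in two ways, for independent uniform $x\in X$ and $y_1,\ldots,y_L\in Y$.

\paragraph{The lower estimate.}
Let $\gamma_x$ be the probability of success given $x$. At least a $\gamma/2$
fraction of $X$ has $\gamma_x\ge\gamma/2$, and at most a $\gamma/4$ fraction has
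$g_x>4g_A/\gamma$. So at least a $\gamma/4$ fraction has both
$\gamma_x\ge\gamma/2$ and $g_x\le4g_A/\gamma$. Fix such an $x$ and condition on all
$L$ pairs being successes. The $y_i$ remain independent and identically
distributed.

Let $f_a$ be the conditional probability that $\calT_{y_1}$ does not query the
position $a\in A$. Then $\sum_af_a\ge pn$ and $|A|\le n$, so by convexity
$\E|Z|=\sum_af_a^L\ge p^Ln$. If there are no queries then $|Z|=|A|\ge pn$. In both
cases $\E|Z|\ge qn$, so $|Z|\ge qn/2$ with probability at least $q/2$.

Each guess now equals the median, so it takes any given value with probability at
most $g_x/\gamma_x\le8g_A/\gamma^2$. Hence some two guesses differ by less than
$\ell$ with probability at most $(L^2/2)\cdot2\ell\cdot8g_A/\gamma^2\le q/4$.
Altogether,
\begin{equation}\label{eq:low}
\Pr[\calE]\ge(\gamma/4)(\gamma/2)^L(q/4).
\end{equation}

\paragraph{The upper estimate.}
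Fix $y_1,\ldots,y_L$. At the cost of a factor $2^D$ we may take $x$ uniform in all of
$[R]^A$. Condition on the leaves reached in the $L$ trees. This determines $Z$, the
guesses, and the entries of $x$ outside $Z$. The entries in $Z$ remain independent
and uniform. We need only consider leaves for which $|Z|\ge qn/2$ and the guesses
are at least $\ell$ apart.

Cutting $[R]$ after each guess gives $L+1$ intervals. The numbers of entries of $Z$
in these intervals have a multinomial distribution, and each of the $L-1$ inner
intervals has expected count at least $|Z|\ell/R\ge\lambda$, where
$\lambda=q\ell/2$. By \eqref{eq:regular}, success of $(x,y_i)$ confines the number
of entries of $Z$ that are at most the $i$-th guess to a fixed set of at most $2m$
integers. So at most $(2m)^L$ vectors of counts are compatible with $\calE$.

The multinomial distribution is that of independent Poisson variables with the
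same means, conditioned on their sum being $|Z|$. By Stirling's formula this
condition has probability at least $1/(e\sqrt n)$, and a Poisson variable with mean
at least $\lambda$ takes no value with probability above $\lambda^{-1/2}$. Therefore
\begin{equation}\label{eq:up}
\Pr[\calE]\le2^D(2m)^L\,e\sqrt n\;\lambda^{-(L-1)/2}.
\end{equation}

Since $16e\sqrt n\le2^D$, inequalities \eqref{eq:low} and \eqref{eq:up} give
$\lambda^{(L-1)/2}\le2^{2D}(4m)^L\gamma^{-L-1}/q$. As $L\ge3$, this implies
$\lambda\le2^{6D/L}(4m)^3\gamma^{-4}/q$. On the other hand, $\ell\ge1$ gives
$\lambda\ge q^2\gamma^2/(128L^2g_A)$. Together these prove \eqref{eq:gamma}.
\end{proof}

\subsubsection*{The Low Order Bit}

If either player is unlikely to guess the median, then its parity is nearly
balanced.

\begin{lemma}\label{lem:parity}
If $P$ is good then $\big|\E_P(-1)^M\big|\le0.09+O(D^2m/p)\cdot g(P)$.
\end{lemma}

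\begin{proof}
By symmetry assume $g(P)=g_A(P)=g_A$. Put $s=\lceil Dm/(p\eps^2)\rceil$,
$\ell=s/\eps$ and $\theta=\eps^2/(4D)$. We prove the bound
$9\eps+\ell g_A/\theta$. It is trivial if $\ell>R/4$, because $g_A\ge1/R$. So
assume $\ell\le R/4$.

Tile the integers by \emph{windows} of length $\ell$. The first $s$ and the last $s$
values of a window are its \emph{margins}, and the rest is its \emph{center}. By
averaging, we can choose the offset of the tiling so that $M$ lies in a margin for
at most a $2\eps$ fraction of $P$. Discard the windows not contained in $[R]$; those
that remain cover $[R/3,2R/3]$.

For $x\in[R]^A$ and $y\in Y$, let $\chi(x,y)=(-1)^M$ if $M$ lies in a center all of
whose values occur between $(1-\eps)m$ and $(1+\eps)m$ times. Otherwise let
$\chi(x,y)=0$. Then $\chi$ differs from $(-1)^M$ on at most a $2\eps+1/n$ fraction of
$P$. It remains to bound $\beta(x)=\E_{y\in Y}\,\chi(x,y)$.

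Take $x$ uniform in $[R]^A$. Its \emph{outline} $c$ records each entry exactly,
except that for an entry in a margin it records only the window. Let $a_w$ be the
number of entries of $x$ in the margins of window $w$, and let $b_w$ be the number in
its left margin. Given $c$, the $b_w$ are independent and binomial with parameters
$(a_w,1/2)$. Since $\E a_w\ge2pms$, the Chernoff bound shows that all $a_w$ are at
least $pms\ge m^2/\eps^2$, except with probability $ne^{-pms/4}\le2^{-2D}$. Fix an
outline for which this holds.

\paragraph{The mean of $\beta$.}
Fix $y$ as well. Then $c$ and $y$ determine the window $w$ containing $M$, if there
is one, and the multiplicities in its center. Moreover $\chi$ depends only on $b_w$.
Suppose that $\chi$ is not identically zero. For some integer $\rho$ determined by
$c$ and $y$, the median is the $(\rho-b_w)$-th smallest entry in the center whenever
that entry exists, and otherwise it lies outside the center. Thus each value $j$ of
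the center corresponds to an interval $E_j$ of integers $b_w$. These intervals are
consecutive, and their lengths are between $(1-\eps)m$ and $(1+\eps)m$.

Let $f$ be the probability mass function of $b_w$ on the integers, and let
$\bar f_j$ be its average over $E_j$. Since $\sum_j|E_j|\bar f_j\le1$,
\[
\big|\E[\chi\mid c,y]\big|=\Big|\sum_j(-1)^j|E_j|\bar f_j\Big|
\le2\eps+m\Big|\sum_j(-1)^j\bar f_j\Big| .
\]
The function $f$ is unimodal with maximum at most $a_w^{-1/2}$. Pairing consecutive
terms bounds the last sum by the total variation of $f$ plus one unpaired term, and
so by $3a_w^{-1/2}\le3\eps/m$. Averaging over $y$ gives
$|\E[\beta\mid c]|\le5\eps$.

\paragraph{Concentration of $\beta$.}
The probability $\pi_w=\Pr_{y\in Y}[M\in w]$ depends only on $c$. Grouping the $y$
by the window containing $M$, we can write $\beta=\sum_w\beta_w(b_w)$ with
$|\beta_w|\le\pi_w$. If all $\pi_w\le\theta$ then $\sum_w\pi_w^2\le\theta$, and
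Hoeffding's inequality gives
\[
\Pr\big[\,|\beta|>6\eps\mid c\,\big]\le2e^{-\eps^2/(2\theta)}\le2^{-2D}.
\]

We have $\pi_w\le\ell g_x$ for every $x$ with outline $c$. So the set of $x$ with
$\ell g_x\le\theta$ and $|\beta(x)|>6\eps$ has density at most $2\cdot2^{-2D}$, and
it contains at most a $2/n$ fraction of $X$. By Markov's inequality, at most an
$\ell g_A/\theta$ fraction of $X$ has $\ell g_x>\theta$. Hence
$|\E_P(-1)^M|\le8\eps+3/n+\ell g_A/\theta$.
\end{proof}

\section{Read-$k$ Branching Programs and the Median}

We begin with a standard normalization. It is here that we need the read
restriction to hold on all paths.

\begin{lemma}\label{lem:uniform}
A read-$k$ program with at most $2^S$ nodes is equivalent to a read-$k$ program with
at most $3kn^22^S$ nodes in which any two paths with the same endpoints query the
same set of positions.
\end{lemma}

\begin{proof}
Delete the nodes not reachable from the source. Let $c_v(i)\le k$ be the largest
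number of queries to $i$ made before $v$ on a path from the source to $v$. On each
edge $(v,w)$ and for each $i$, insert $c_w(i)-c_v(i)$ dummy queries to $i$, or one
fewer if $v$ itself queries $i$. Each of the at most $2n2^S$ edges receives at most
$kn$ new nodes. Now all paths from the source to a given node query each position
equally often. Subtracting gives the same for paths between any two nodes.
\end{proof}

\begin{theorem}\label{thm:readk}
There is a constant $C$ such that every deterministic or randomized read-$k$
branching program that computes \MB\ for $n$ integers from $[2n]$ has space
$S\ge C^{-k}\log^2n$.
\end{theorem}

\begin{proof}
Since $S\ge\log n$ we may assume $k\le\log\log n$. Fix a deterministic program with
error at most $1/3$ on uniform inputs from $[R]^n$, and apply
Lemma~\ref{lem:uniform}. It now has at most $2^{4S}$ nodes. Put
\[ r=2k+1,\qquad p=2^{-r-3},\qquad D=4rS+\log n . \]
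Let $\Lambda$ be as in Lemma~\ref{lem:transfer}, with $L$ to be chosen at the end.

\paragraph{The rectangles.}
Fix $I_0$ and $J_0$, and cut the query sequence of each input $z$ into $r$ stages.
Let $v_0$ be the source and $v_t$ the node at which stage $t$ stops. By
Lemma~\ref{lem:stages}(c), $v_r$ is a sink. The set $Q_t$ of positions queried in
stage $t$ is determined by $v_{t-1}$ and $v_t$. Hence $v_0,\ldots,v_t$ determine
$I_t$, $J_t$, the owners of the first $t$ stages, and the sets
\[
A_t=I_0\setminus\bigcup_{\substack{s\le t\\ \text{Bob owns }s}}Q_s,
\qquad
B_t=J_0\setminus\bigcup_{\substack{s\le t\\ \text{Alice owns }s}}Q_s .
\]
By Lemma~\ref{lem:stages}(b), $I_t\subseteq A_t$ and $J_t\subseteq B_t$. Let
$P_t=P_t(z)$ be the set of inputs in $[R]^n$ that have the same nodes
$v_0,\ldots,v_t$ as $z$ and agree with $z$ outside $A_t\cup B_t$. For each $t$ these
sets partition $[R]^n$, and each partition refines the one before.

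An input has the nodes $v_0,\ldots,v_t$ exactly when, for each $s\le t$, the stage
started at $v_{s-1}$ with the sets $I_{s-1},J_{s-1}$ stops at $v_s$. This condition
depends only on the entries in $Q_s$, and $Q_s$ is disjoint from $A_t$ or from
$B_t$. So $P_t$ is a rectangle on $A_t,B_t$.

For a fixed sequence of nodes there is at most one rectangle for each assignment
outside $A_t\cup B_t$. Those with a side of density below $2^{-D}$ therefore have
total probability at most $2^{-D}$. Summing over at most $2^{4rS}$ sequences gives
$1/n$. By Markov's inequality, the rectangles with more than a $1/n$ fraction of
irregular members also have total probability at most $1/n$. Thus $P_t$ is good
with probability at least $1-2/n$. We follow the quantity
\[ G_t=\E_z\,g(P_t(z)). \]

\paragraph{The start.}
Alice's guess $j$ in $P_0$ is a function of the entries outside $B_0$. Suppose that
it is correct and the input is regular. By \eqref{eq:regular}, $j/R\in[1/3,2/3]$, and
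the number of entries in $B_0$ that are at most $j$ lies in a prescribed set of at
most $2m$ integers. That number is binomial with parameters $(|B_0|,j/R)$, so
\begin{equation}\label{eq:start}
G_0\le O(m/\sqrt{pn})+n^{-2}\le n^{-1/3}.
\end{equation}

\paragraph{One stage.}
Let $t<r$ and fix a good $P_t$. Let the owner of stage $t+1$ make the best guess of
the median given $P_{t+1}$ and his or her side of the input. This guess is correct
with probability at least $\E[g(P_{t+1})\mid P_t]$.

Consider the following strategy for Bob in $P_t$. He simulates stage $t+1$ from
$v_t$, querying Alice's entries when the program does. If the stage turns out to be
his, he has learned $v_{t+1}$ and the entries in $A_t\cap Q_{t+1}$. So he knows
$P_{t+1}$, and he makes the guess above. Otherwise he guesses arbitrarily. This is a
probing strategy, by Lemma~\ref{lem:stages}(a) and $I_t\subseteq A_t$. Alice has the
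corresponding strategy for the case that the stage is hers. If their success
probabilities are $h_B$ and $h_A$, then
\[ \E[g(P_{t+1})\mid P_t]\le h_A+h_B . \]

Write $g=g(P_t)$, and suppose that $g=g_A(P_t)$; the other case is symmetric.
Lemma~\ref{lem:transfer} gives $h_B\le\Lambda g^{1/6}$. Applied to a strategy with no
queries, it gives $g_B(P_t)\le\Lambda g^{1/6}$. With the players exchanged, it then
gives $h_A\le\Lambda g_B(P_t)^{1/6}\le\Lambda^2g^{1/36}$. We average over $P_t$,
using concavity and $G_t\ge1/n$, to get
\begin{equation}\label{eq:step}
G_{t+1}\le2\Lambda^2G_t^{1/36}+2/n\le4\Lambda^2G_t^{1/36}.
\end{equation}

\paragraph{The end.}
The output of the program is constant on each $P_r$ and is correct with probability
at least $2/3$. By Lemma~\ref{lem:parity},
\[
1/3\le\E_z\big|\E_{P_r(z)}(-1)^M\big|\le0.09+2/n+O(D^2m/p)\cdot G_r ,
\]
so $G_r=\Omega(p/(D^2m))$. But \eqref{eq:start} and \eqref{eq:step} give
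$G_r\le16\Lambda^4n^{-36^{-r}/3}$. Consequently
\begin{equation}\label{eq:final}
\log n\le O(36^r)\cdot\log(\Lambda Dm/p).
\end{equation}
Take $L=\lceil\sqrt D\,\rceil$. Since $D=O(kS)$, $\log(1/p)=O(k)$ and $m=O(S^2)$, the
last logarithm is $O(k\sqrt{kS})$. So $\log n\le2^{O(k)}\sqrt S$.
\end{proof}

Lemmas~\ref{lem:transfer} and~\ref{lem:parity} concern rectangles only. Determinism
enters in \eqref{eq:step}, where the owner of a stage \emph{computes} the next
rectangle. For a nondeterministic program that rectangle could depend on a guess
of the median, and the step would fail. This is how the proof avoids the obstacle
described in~\cite{blp}.

For oblivious programs the players never need to probe, and the same proof works
for all $S$.

\begin{theorem}\label{thm:rand}
There is a constant $c>0$ such that every randomized oblivious branching program
that computes \MB\ with space $S$ has time $T\ge c\,n\log\log_S n-n$.
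\end{theorem}

\begin{proof}
Let $k=\lceil T/n\rceil$. We may assume $k\le\log\log n$. Fix a deterministic
oblivious program with error at most $1/3$ on $[R]^n$, and cut it into $r=4k+1$
stages as for Theorem~\ref{thm:obl}. Repeat the preceding proof with this $r$, and
with $A_t=I_r$ and $B_t=J_r$ for every $t$. The owner of each stage is known in
advance and can simulate it without queries. So Lemma~\ref{lem:transfer} applies
with $q=p$. Taking $L=\lceil D\rceil$ gives $\log(\Lambda Dm/p)=O(k+\log S)$, and
\eqref{eq:final} becomes $\log n\le2^{O(k)}\log S$.
\end{proof}

\subsection*{Analogs of $\cl{P}\ne\cl{NP}\cap\cl{coNP}$}

Beame, Liew and \Patrascu~\cite{blp} showed that both \MB\ and its complement have
nondeterministic oblivious read-once branching programs of size $O(n^4)$.
Theorems~\ref{thm:obl} and~\ref{thm:readk} therefore give the following separations
in the $2n$-way model. The first was previously known for time $o(n\log\log n)$, and
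the second for deterministic programs with $k=1$.

\begin{corollary}
Although \MB\ and its complement have polynomial-size nondeterministic oblivious
read-once programs, \MB\ requires
\begin{enumerate}
\item[(a)] super-polynomial size for deterministic oblivious programs of time
$o(n\log n/\log\log n)$;
\item[(b)] size at least $n^{\sqrt{\log n}}$ for deterministic or randomized read-$k$
programs with $k\le c\log\log n$, where $c>0$ is a constant.
\end{enumerate}
\end{corollary}

By Proposition~\ref{prop:upper}(b), the range of $k$ in part (b) is optimal for
randomized programs, up to the value of $c$.

\section{Beyond Read-$k$ Branching Programs}

Two things separate Theorem~\ref{thm:readk} from the conjecture of~\cite{blp}. The
first is the range of $S$. In Lemma~\ref{lem:transfer} the $L$ trees must leave some
positions unqueried in common, which limits $L$ to $O(\log n)$. Each correct guess
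accounts for $O(\log n)$ bits, so the argument stops at $S\approx\log^2n$. The
situation resembles that of systematic data structures, where even for linear
problems stronger bounds of this kind are tied to matrix rigidity~\cite{nr}.

The second is Lemma~\ref{lem:uniform}. In an unrestricted program, the set of
positions queried in a stage can carry much more information than the two endpoints
of the stage. Fixing that set may leave rectangles that are too sparse for our
lemmas. We do not know a super-linear time lower bound for the median in the
unrestricted model, even for $S=O(\log n)$.

\appendix
\section{Proof of Proposition~\ref{prop:upper}}

For (a), maintain an interval of values containing the median, together with the
rank of the median within it. In one pass, split the interval into
$b=\Theta(S/\log n)$ nearly equal parts, count the entries in each, and keep the part
containing the median. This takes $O(\log_b n)=O(\log_S n)$ passes.

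For (b), replace $z_i$ by the key $n(z_i-1)+i$, so that the keys are distinct members
of $[2n^2]$. Maintain an interval $(\alpha,\omega]$ containing the median key, the
number $u$ of keys in it, and the rank $\rho$ of the median among them. Let $c(j)$ be
the number of keys in $(\alpha,j]$.

Assign the positions independently and uniformly to $b=\lceil\log(2n^2)\rceil$ groups,
and let $\Delta=\lceil b\sqrt{u\ln n}\,\rceil$. By Hoeffding's inequality and a union
bound, the following fails with probability $O((\log n)/n)$: for every group and every
$j\in(\alpha,\omega]$, the group's contribution to $c(j)$, multiplied by $b$, is within
$\Delta$ of $c(j)$. Given a target $\tau\in[u]$, one pass can then carry out a binary
search over $(\alpha,\omega]$, using the estimate from a new group at each step. The
search ends at a $j$ with $\tau-\Delta\le c(j)\le\tau+\Delta$.

Do this for the two targets $\rho\pm(\Delta+1)$ to obtain new endpoints, keeping the old
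endpoint when a target falls outside $[u]$. The new interval contains the median and
$O(\sqrt u\log^{3/2}n)$ keys. One more pass recomputes $u$ and $\rho$. After
$O(\log\log n)$ repetitions with fresh randomness, $u=O(\log^3n)$.

Finish with QuickSelect. A pass in a fresh random order finds a uniform pivot among the
remaining keys, and a second pass computes its rank. The expected number of pivots is
$O(\log u)=O(\log\log n)$. By Markov's inequality, stopping after a large constant
multiple of this number leaves total error below $1/3$. Every pass reads each position
once, in an order that depends only on the random choices, and the algorithm stores
$O(1)$ integers of $O(\log n)$ bits. \qed

\end{document}
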